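\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\title[Chain conditions and complete co-analytic sets]{Chain conditions, elementary amenable groups, and complete co-analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\wbaire}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\conc}{^{\smallfrown}}
\newcommand{\Gw}{\mathscr{G}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ngrp}[1]{\langle\langle #1 \rangle\rangle}
\newcommand{\normal}{\trianglelefteq}
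\newcommand{\EG}{\mathrm{EG}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\begin{abstract}
We show that the minimal condition on centralizers, the maximal condition on subgroups, the maximal condition on normal subgroups, and elementary amenability each define a complete co-analytic set of two-generated marked groups. This answers a question of Wesolek and Williams in all four cases. The conditions on centralizers and on normal subgroups are already complete among solvable groups of derived length three, which is best possible and answers a second question. The maximal condition on subgroups is complete among torsion-free simple groups. We then show that if an elementary class of groups is Borel and contains the elementary amenable groups, then every elementary amenable group is a section of a group in its base. As a consequence, a question of Hume has a negative answer for any base made up of groups of subexponential growth and countably many further amenable groups.
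\end{abstract}

\maketitle

\section{Introduction}

A chain condition on a countable group quantifies over all sequences of subgroups. Sometimes the quantifier can be removed: by a theorem of P. Hall \cite{H54}, a metabelian group has the maximal condition on normal subgroups exactly when it is finitely generated. At the other extreme, a chain condition may be \emph{complete co-analytic}, or $\Pi^1_1$-complete, so that verifying it is as hard as verifying that an arbitrary tree has no infinite branch. In this work we show that four classical conditions lie at the second extreme, and we locate the derived length at which two of them get there.

Let $\Gw$ be the space of marked groups and $\Gw_2$ the subspace of two-generated marked groups. Write $\mc M_C$, $\mc M_{\max}$, and $\mc M_n$ for the sets given by the minimal condition on centralizers, the maximal condition on subgroups, and the maximal condition on normal subgroups, and write $\EG$ for the set of elementary amenable groups. P. Wesolek and J. Williams \cite{WW17} proved that these four sets are co-analytic and not Borel. Their method, which is to exhibit unbounded $\Pi^1_1$-ranks, does not yield completeness in ZFC, and they asked whether any of the four sets is complete \cite[Question 8.5]{WW17}. H. K. Yumak \cite{Y26} recently proved that $\mc M_C$ is complete in $\Gw$, using infinitely generated right-angled Artin groups. To our knowledge, the other three cases have remained open.

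\begin{thm}\label{thm:main}
Each of $\mc M_C$, $\mc M_{\max}$, $\mc M_n$, and $\EG$ is $\Pi^1_1$-complete in $\Gw$, and its intersection with $\Gw_2$ is $\Pi^1_1$-complete in $\Gw_2$.
\end{thm}

For the three chain conditions, the full complexity is present in much smaller classes.

\begin{thm}\label{thm:sharp}
The following subsets of $\Gw_2$ are $\Pi^1_1$-complete:
\begin{enumerate}[(1)]
\item the torsion-free solvable groups of derived length at most three with the minimal condition on centralizers;
\item the torsion-free simple groups with the maximal condition on subgroups;
\item the solvable groups of derived length at most three with the maximal condition on normal subgroups.
\end{enumerate}
\end{thm}

The number of generators plainly cannot be lowered. Neither can the derived length, since every finitely generated metabelian group lies in $\mc M_C$ and in $\mc M_n$; see \cite{Br79} and \cite[Theorem 3]{H54}. Part (3) gives a negative answer to \cite[Question 8.2]{WW17}, which asks if the three-step solvable groups in $\mc M_n$ form a Borel set.

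We next turn to elementary amenable groups. For a class $\mc B$ of countable groups, the \emph{elementary class} $\ms E(\mc B)$ of D. Osin \cite{Os02} is the closure of $\mc B$ under subgroups, quotients, extensions, and countable increasing unions. Let us call $\mc B$ \textbf{small} if some countable elementary amenable group is not a section of any member of $\mc B$. We shall see that the groups of subexponential growth, the torsion groups, the groups satisfying a law, and any countably many further amenable groups together form a small class.

\begin{thm}\label{thm:EG}
Let $\mc B$ be small. There is a Borel map $T\mapsto G_T$ from trees on $\Nb$ to amenable groups in $\Gw_2$ such that $G_T\in\EG$ if $T$ is well-founded, and $G_T\notin\ms E(\mc B\cup\EG)$ otherwise.
\end{thm}

D. Hume asked whether some Borel elementary class with a ``small'' base contains the finitely generated elementary amenable groups and is properly contained in the amenable groups \cite[Question 8.3]{WW17}. The question leaves the meaning of ``small'' open. With the meaning above, the answer is no.

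\begin{cor}\label{cor:Hume}
If $\mc B$ is small, then no analytic set $X\subseteq\Gw$ satisfies $\EG\cap\Gw_2\subseteq X\subseteq\ms E(\mc B\cup\EG)$.
\end{cor}

With no restriction on the base, the answer is yes; see Proposition~\ref{prop:BorelClass}.

Section~\ref{sec:Prelim} fixes notation and recalls a construction of Hall. Sections~\ref{sec:Cent}, \ref{sec:Max}, and \ref{sec:MaxN} prove the three parts of Theorem~\ref{thm:sharp}, and Section~\ref{sec:EG} proves Theorem~\ref{thm:EG} and deduces Theorem~\ref{thm:main}. The four constructions are independent of one another. The routine checks that the first three are Borel are collected in Section~\ref{sec:Borel}. In Section~\ref{sec:Remarks}, we determine the values taken by two of the ranks studied in \cite{WW17}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{The space of marked groups}
Let $\Fb_2$ be the free group on $a,b$. The space $\Gw_2$ consists of the normal subgroups $N\normal\Fb_2$, with the topology inherited from $2^{\Fb_2}$. We regard $N$ as the group $\Fb_2/N$ together with its ordered pair of generators. The space $\Gw$ is defined in the same way from the free group of countably infinite rank, and $\Gw_2$ is identified with a closed subset of $\Gw$. A map $x\mapsto G_x$ into $\Gw_2$ is Borel if and only if $\{x\mid w=e\text{ in }G_x\}$ is Borel for each $w\in\Fb_2$.

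The properties of being torsion-free, simple, and solvable of derived length at most three are defined by quantifying over words, so they are Borel. Amenability is Borel as well \cite[Section 7]{WW17}.

We put $[g,h]:=ghg^{-1}h^{-1}$. The direct sum of copies of $H$ indexed by $X$ is $H^{<X}$, and $H\wr G$ is the restricted wreath product. A \textbf{section} of a group is a quotient of one of its subgroups.

\subsection{Descriptive set theory}
Our reference is \cite{K95}. For $r,s\in\wbaire$, we write $r\subseteq s$ when $r$ is an initial segment of $s$, and we call the sequences $s\conc i$ the \textbf{children} of $s$. A \textbf{tree} is a subset of $\wbaire$ closed under initial segments. The trees form a closed set $Tr\subseteq 2^{\wbaire}$, and $WF$ denotes the set of \textbf{well-founded} trees, those with no infinite branch. For $s\in T\in WF$, the ordinal $\rho_T(s)$ is the supremum of $\rho_T(r)+1$ over the children $r$ of $s$ in $T$.

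A co-analytic set is \textbf{$\Pi^1_1$-complete} if every co-analytic subset of a standard Borel space is its preimage under some Borel map. The set $WF$ is $\Pi^1_1$-complete \cite[Theorem 27.1]{K95}; in particular, it is not analytic. All the sets in Theorems~\ref{thm:main} and \ref{thm:sharp} are co-analytic by \cite{WW17}. Our task is therefore to find, for each of them, a Borel map $Tr\to\Gw_2$ under which its preimage is $WF$.

\subsection{Hall's construction}
The following construction is from \cite{H61}; see also \cite{NN59} and \cite[Section 5]{WW17}. Let $H$ be a group generated by a sequence $(h_n)_{n\in\Nb}$. Form $H^{\Zb}\rtimes\grp{t}$, where $(tft^{-1})(k)=f(k-1)$, and define $\sigma\in H^\Zb$ by $\sigma(2^n):=h_n$ and $\sigma(k):=e$ for all other $k$. We call $\grp{\sigma,t}\in\Gw_2$ the \textbf{Hall group} of $(h_n)$. Put $\sigma_i:=t^{-i}\sigma t^i$, so $\sigma_i(k)=\sigma(k+i)$. For $h\in H$, let $\delta(h)$ be the function with value $h$ at $0$ and $e$ elsewhere.

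A non-zero integer is a difference of two powers of $2$ in at most one way. Hence,
\begin{equation}\label{eq:sparse}
\text{for $i\neq j$, at most one $k$ makes both $k+i$ and $k+j$ powers of $2$.}
\end{equation}

\begin{lem}[Hall]\label{lem:Hall}
The Hall group $G$ contains $D:=[H,H]^{<\Zb}$ as a normal subgroup, and $G/D$ is metabelian. Moreover, $[\sigma_{2^m},\sigma_{2^n}]=\delta([h_m,h_n])$ for all $m,n$.
\end{lem}
\begin{proof}
The formula follows from \eqref{eq:sparse}, as does $[\sigma_i,\sigma_j]\in D$ for all $i,j$. The subgroup $M:=\grp{\sigma_i\mid i\in\Zb}$ is normal in $G$ with cyclic quotient, and $[M,M]\leq D$. Evaluation at $0$ maps $M$ onto $H$, so the formula gives $\delta([H,H])\leq[M,M]$. Conjugating by powers of $t$, we obtain $[M,M]=D$.
\end{proof}

\section{The minimal condition on centralizers}\label{sec:Cent}

A group $G$ has the \textbf{minimal condition on centralizers} if each descending chain of subgroups of the form $C_G(X)$ is eventually constant. It suffices to test the chains $C_G(X_0)\geq C_G(X_1)\geq\dots$ in which $X_0\subseteq X_1\subseteq\dots$ are finite. The condition passes to subgroups. Since $C\mapsto C_G(C)$ is an order-reversing involution of the set of centralizers, it is equivalent to the maximal condition on centralizers.

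Let $B$ be the additive group of $\Zb[x,x^{-1}]$, and let $W:=B\rtimes\grp{t}\cong\Zb\wr\Zb$, with $t$ acting as multiplication by $x$. The elements $x^k$ for $k\geq0$ and $v_k:=x^k+x^{-k}$ for $k\geq1$ form a basis of $B$. Fix distinct primes $p_0,p_1,\dots,q_1,q_2,\dots$, and list $\wbaire$ without repetition as $(s_j)_{j\in J}$, where $J:=\{1,2,\dots\}$.

Given $T\in Tr$ and $j\in J$, define a homomorphism $\chi_j\colon B\to\Qb^\times$ by
\[
\chi_j(x^k):=\begin{cases}-p_k,&\text{if }k=j\\ p_k,&\text{else,}\end{cases}
\qquad
\chi_j(v_k):=\begin{cases}1,&\text{if }s_k\in T\text{ and }s_k\subseteq s_j\\ q_k,&\text{else.}\end{cases}
\]
Its kernel is $V_j:=\grp{v_k\mid s_k\in T,\ s_k\subseteq s_j}$. For $i=(j,n)$ in $I:=J\times\Zb$, put $\chi_i(b):=\chi_j(x^{-n}b)$ and $K_i:=\ker\chi_i=x^nV_j$.

Let $M$ be the group of functions $m\colon I\to\Qb$ that are supported in $J\times F$ for some finite $F\subseteq\Zb$. The group $W$ acts on $M$ by
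\[
(b\cdot m)(i):=\chi_i(b)m(i),\qquad (t\cdot m)(j,n):=m(j,n-1).
\]
Set $\Gamma:=M\rtimes W$ and $L:=M\rtimes B$. Let $m_0$ be the indicator function of $J\times\{0\}$, put $g:=(m_0,x^0)\in L$, and define $G_T:=\grp{g,t}\leq\Gamma$. This group is torsion-free and solvable of derived length at most three.

\begin{lem}\label{lem:CentBorel}
The map $T\mapsto G_T$ is Borel.
\end{lem}
\noindent The proof is given in Section~\ref{sec:Borel}.

\begin{lem}\label{lem:kernels}
The family $\mc K:=\{B,0\}\cup\{K_i\mid i\in I\}$ is closed under arbitrary intersections and has no infinite strictly descending chain. If $T\in WF$, it has no infinite strictly ascending chain.
\end{lem}
\begin{proof}
The exponents occurring in a non-zero element of $x^nV_j$ are symmetric about $n$, so $x^nV_j\cap x^{n'}V_{j'}=0$ for $n\neq n'$. The intersection of a non-empty family of groups $V_j$ is $V_l$, where $s_l$ is the longest common initial segment of the corresponding $s_j$. Thus $\mc K$ is closed under intersections. The $V_j$ are spanned by finite subsets of one basis, which rules out descending chains. An infinite strictly ascending chain yields a strictly increasing sequence of sets $\{r\in T\mid r\subseteq s_j\}$, and the union of these sets determines a branch of $T$.
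\end{proof}

\begin{lem}\label{lem:L}
If $T\in WF$, then $L$ has the minimal condition on centralizers.
\end{lem}
\begin{proof}
For $i\in I$, let $\pi_i(m,b)$ be the affine map $z\mapsto\chi_i(b)z+m(i)$ of $\Qb$. Each $\pi_i$ is a homomorphism on $L$, and two elements of $L$ commute if and only if their images under every $\pi_i$ commute. For finite $X\subseteq L$, put
\begin{align*}
Y(X)&:=\{i\mid\text{the maps in $\pi_i(X)$ have no common fixed point}\},\\
Z(X)&:=\{i\mid\text{$K_i$ contains the image of $X$ in $B$}\}.
\end{align*}
The group $C_L(X)\cap M$ consists of the elements of $M$ supported in $Z(X)$.

We claim the image of $C_L(X)$ in $B$ is $\bigcap_{i\in Y(X)}K_i$. If $(m,b)$ centralizes $X$ and $b\notin K_i$, then $\pi_i(m,b)$ has a unique fixed point. This point is fixed by $\pi_i(X)$, so $i\notin Y(X)$. Conversely, suppose $b$ lies in the intersection. For $i\in Y(X)$, put $m(i):=0$, so that $\pi_i(m,b)$ is the identity. For $i\notin Y(X)$, choose a common fixed point $z_i$ of $\pi_i(X)$, with $z_i=0$ when possible, and put $m(i):=(1-\chi_i(b))z_i$. Since $X$ is finite, $m\in M$. Affine maps of $\Qb$ with a common fixed point commute, so $(m,b)\in C_L(X)$. This proves the claim.

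Now let $X_0\subseteq X_1\subseteq\dots$ be finite. By the claim, the images of the $C_L(X_n)$ in $B$ form a descending chain in $\mc K$. The groups $K(n):=\bigcap_{i\in Z(X_n)}K_i$ form an ascending chain in $\mc K$, and $Z(X_n)=\{i\mid K(n)\leq K_i\}$. Lemma~\ref{lem:kernels} thus shows that both the image of $C_L(X_n)$ in $B$ and $C_L(X_n)\cap M$ are eventually constant. The same then holds for $C_L(X_n)$.
\end{proof}

\begin{lem}\label{lem:CentWF}
If $T\in WF$, then $G_T\in\mc M_C$.
\end{lem}
\begin{proof}
No element $\gamma\in\Gamma\setminus L$ commutes with a non-trivial $(m,b)\in L$. Indeed, say $\gamma\in Lt^k$ with $k\neq0$. If $\gamma$ commutes with $(m,b)$, then $x^kb=b$, so $b=0$. The finite set $\{n\mid m(\cdot,n)\neq0\}$ is then invariant under translation by $k$, so $m=0$.

Suppose $C_0<C_1<\dots$ are centralizers in $\Gamma$. The groups $D_n:=C_\Gamma(C_n)$ strictly decrease, so they are non-trivial. If some $C_n$ meets $L$ non-trivially, then for all $l\geq n$ we have $D_l\leq L$ and hence $C_l=C_\Gamma(D_l)=C_L(D_l)$. This contradicts Lemma~\ref{lem:L}. Otherwise, $\bigcup_nC_n$ embeds in $\Gamma/L\cong\Zb$, which is again absurd. Thus $\Gamma$ has the minimal condition on centralizers, and so does $G_T$.
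\end{proof}

\begin{lem}\label{lem:CentIF}
If $T\notin WF$, then $G_T\notin\mc M_C$.
\end{lem}
\begin{proof}
The group $G_T$ maps onto $W$, so $G_T\cap M$ is a $W$-submodule of $M$. It contains $c:=[g,tgt^{-1}]$, which is supported in $J\times\{0,1\}$ and satisfies $c(j,0)=1-\chi_j(x)\neq0$ for all $j$.

Fix $j\in J$, and let $y$ be the operator on $M$ given by $x^j\in B$. It multiplies the coordinate $(j,0)$ by $-p_j$, the coordinates $(l,0)$ with $l\neq j$ by $p_j$, and the coordinates $(l,1)$ by $\pm p_{j-1}$. Therefore,
\[
c_j:=(y-p_j)(y^2-p_{j-1}^2)c\in G_T\cap M
\]
has support exactly $\{(j,0)\}$. Choose $g_k\in G_T$ with image $v_k$ in $W$. Then $c_j$ commutes with $g_k$ if and only if $s_k\in T$ and $s_k\subseteq s_j$.

Take $s_{j_0}\subsetneq s_{j_1}\subsetneq\dots$ in $T$. The element $c_{j_n}$ commutes with $g_{j_0},\dots,g_{j_n}$ and not with $g_{j_{n+1}}$. The centralizers of the sets $\{g_{j_0},\dots,g_{j_n}\}$ thus strictly decrease.
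\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Combine Lemmas~\ref{lem:CentBorel}, \ref{lem:CentWF}, and \ref{lem:CentIF}.
\end{proof}

\section{The maximal condition on subgroups}\label{sec:Max}

A group has the \textbf{maximal condition on subgroups}, or satisfies max, if all of its subgroups are finitely generated. We shall attach to each node $s$ of a tree a group $G_s$ that contains $\Zb\times G_r$ for each child $r$ of $s$ and has essentially no other proper subgroups. For a well-founded tree, such groups can be built from the leaves to the root with an embedding theorem of A. Y. Olshanskii \cite{Ol89}, which is the tool used in \cite{WW17}; a relatively hyperbolic treatment of such embeddings appears in \cite{FS25}. On an ill-founded tree, this recursion has nowhere to begin. We therefore build all the $G_s$ simultaneously by finite approximations. Small cancellation improves one group at a time, and Dehn filling passes each change on toward the root.

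We use relative hyperbolicity in the sense of \cite{Os06a}. Call $(G,\mc P)$ \textbf{admissible} if $G$ is finitely generated, torsion-free, and hyperbolic relative to a finite indexed family $\mc P$ of non-trivial subgroups. An element of $G$ is \textbf{parabolic} if it is conjugate into a member of $\mc P$. Admissible pairs have the following properties.
\begin{enumerate}[(H1)]
\item Distinct members of $\mc P$ intersect trivially, and each $P\in\mc P$ is malnormal: $gPg^{-1}\cap P=\{e\}$ for $g\notin P$ \cite[Theorem 1.4]{Os06a}.
\item A non-parabolic element lies in an infinite cyclic subgroup $E$ such that $(G,\mc P\cup\{E\})$ is admissible \cite{Os06b}; see \cite[Lemma 3.1]{AMO07}.
\end{enumerate}

We need two ways of forming quotients. The first is a special case of Osin's small cancellation theorem.

\begin{thm}[Osin]\label{thm:SC}
Let $(G,\mc P)$ be admissible, $P\in\mc P$, $e\neq u\in P$, and $v\in G\setminus P$. There is an epimorphism $\eta\colon G\to G'$, injective on each member of $\mc P$, such that $(G',\eta(\mc P))$ is admissible and $G'=\grp{\eta(u),\eta(v)}$.
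\end{thm}
\begin{proof}
By \cite[Lemma 4.4]{Os06b}, some $vu^n$ is not parabolic. By (H1), $\grp{u,v}$ is not abelian, and being torsion-free, it is not virtually cyclic. It normalizes no non-trivial finite subgroup of $G$. These three facts say that $\grp{u,v}$ is a \emph{suitable} subgroup \cite[Lemma 3.3 and Proposition 3.4]{AMO07}. Given a suitable subgroup and a finite subset of $G$, \cite[Theorem 2.4]{Os10} provides a quotient that is injective on the members of $\mc P$, is hyperbolic relative to their images, creates no new torsion, and sends the finite subset into the image of the suitable subgroup. We apply this to a finite generating set of $G$.
\end{proof}

The second is the Dehn filling theorem \cite[Theorem 1.1]{Os07}; see also \cite{GM08}. That the quotient below is torsion-free follows from \cite[Theorem 4.1]{GM18}.

\begin{thm}[Osin; Groves, Manning]\label{thm:DF}
Let $(G,\mc P)$ be admissible, $P\in\mc P$, and $F\subseteq G\setminus\{e\}$ finite. There is a finite $\Phi\subseteq P\setminus\{e\}$ with the following property. If $N\normal P$ is disjoint from $\Phi$ and $P/N$ is non-trivial and torsion-free, then the projection $\eta\colon G\to G/\ngrp{N}$ kills no element of $F$, has kernel $N$ on $P$, and is injective on the other members of $\mc P$; moreover, $(\eta(G),\eta(\mc P))$ is admissible.
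\end{thm}

We now describe the finite approximations.

\begin{defn}
A \textbf{system} on a finite non-empty tree $S$ consists of the following data for each $s\in S$:
\begin{enumerate}[$\bullet$]
\item a marked group $G_s\in\Gw_2$ and a finite set $Z_s$ with $\{a,b\}\subseteq Z_s\subseteq\Fb_2$;
\item an embedding $\iota_r\colon\Zb\times G_r\to G_s$ for each child $r$ of $s$ in $S$.
\end{enumerate}
We require that $(G_s,\mc P_s)$ is admissible, where $\mc P_s$ is the indexed family formed by the subgroups $\grp{z}$ for $z\in Z_s$ and the images of these $\iota_r$. A system on $S'\supseteq S$ is an \textbf{extension} if, at the nodes of $S$, each $G'_s$ is a marked quotient of $G_s$, each $Z'_s$ contains $Z_s$, and each $\iota'_r$ is induced by $\iota_r$.
\end{defn}

The group $\Fb_2$ with $Z_\emptyset=\{a,b\}$ is a system on $\{\emptyset\}$, which we call the initial system.

\begin{lem}\label{lem:propagate}
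Fix a system on $S$ and $s\in S$. There is a finite $F_s\subseteq G_s\setminus\{e\}$ with the following property. If $G_s$ is replaced by a torsion-free quotient in which no element of $F_s$ dies, then the groups $G_r$ with $r\subsetneq s$ can be replaced by quotients so that, with the induced maps, the requirements of a system hold at every $r\subsetneq s$.
\end{lem}
\begin{proof}
We induct on the length of $s$. For $s=\emptyset$, there is nothing to prove. Suppose $s$ is a child of $r$. Apply Theorem~\ref{thm:DF} to $(G_r,\mc P_r)$, the subgroup $\iota_s(\Zb\times G_s)$, and the set $F_r$ to obtain $\Phi$. Put $F_s:=\{g\in G_s\mid\iota_s(0,g)\in\Phi\}$.

Suppose $G_s/N$ is torsion-free and $N\cap F_s=\emptyset$, and let $G'_r:=G_r/\ngrp{\iota_s(0\times N)}$. By Theorem~\ref{thm:DF}, $\iota_s$ induces an embedding of $\Zb\times G_s/N$ into $G'_r$, and the other requirements at $r$ hold as well. The group $G'_r$ is torsion-free, and no element of $F_r$ dies in it. The inductive hypothesis now handles the proper initial segments of $r$.
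\end{proof}

\begin{lem}\label{lem:moves}
Fix a system on $S$ and $s\in S$.
\begin{enumerate}[(1)]
\item For $w\in\Fb_2$, there is an extension on $S$ in which $w$ is parabolic in $G'_s$.
\item Suppose $u,v\in\Fb_2$ and $P\in\mc P_s$ are such that $e\neq u\in P$ and $v\notin P$ in $G_s$. There is an extension on $S$ in which $u$ and $v$ generate $G'_s$.
\item For each child $r\notin S$ of $s$, there is an extension on $S\cup\{r\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (H2): we add at most one word to $Z_s$ and change nothing else.

For (2) and (3), take $F_s$ from Lemma~\ref{lem:propagate}, and enlarge $Z_s$ as in (1) until every element of $F_s$ is parabolic. This does not affect the property of $F_s$. No element of $F_s$ now dies in a quotient that is injective on each member of $\mc P_s$. To prove (2), we replace $G_s$ by the quotient given by Theorem~\ref{thm:SC} and apply Lemma~\ref{lem:propagate}. The groups at the nodes that are not initial segments of $s$ are left alone.

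For (3), put $G'_r:=\Fb_2$ and $Z'_r:=\{a,b\}$. The free product $G_s*(\Zb\times\Fb_2)$ is admissible with the family $\mc P_s\cup\{\Zb\times\Fb_2\}$, and $b\notin\grp{a}$ in $G_s$ by (H1). Apply Theorem~\ref{thm:SC} to this free product, taking $u,v$ to be the marked generators $a,b$ of $G_s$. The resulting group $G'_s$ is a marked quotient of $G_s$, it comes with an embedding $\iota'_r$ of $\Zb\times G'_r$, and it satisfies the requirements at $s$. Lemma~\ref{lem:propagate} again finishes the proof.
\end{proof}

Call the tuples $(s,w)$, $(s,u,v)$, and $(s,r)$, where $s\in\wbaire$, $u,v,w\in\Fb_2$, and $r$ is a child of $s$, \textbf{tasks}. Fix a sequence in which every task appears infinitely often. For each system and each task to which Lemma~\ref{lem:moves} applies, fix one extension as given by that lemma.

Let $T\in Tr$; if $T$ is empty, we use $\{\emptyset\}$ in its place. Starting from the initial system, we go through the sequence of tasks. We pass to the chosen extension whenever Lemma~\ref{lem:moves} applies, except that a task $(s,r)$ is skipped if $r\notin T$. The finite trees that occur have union $T$. For $s\in T$, let $G^T_s\in\Gw_2$ be the direct limit of the groups at $s$, and let $\mc P^T_s$ consist of the images in $G_s^T$ of the members of the families $\mc P_s$ from all stages. Define $G_T:=G^T_\emptyset$.

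\begin{lem}\label{lem:MaxBorel}
The map $T\mapsto G_T$ is Borel.
\end{lem}
\noindent The proof is given in Section~\ref{sec:Borel}.

\begin{lem}\label{lem:limit}
For $s\in T$, the group $G^T_s$ is torsion-free and simple, and the following hold.
\begin{enumerate}[(1)]
\item The family $\mc P^T_s$ consists of infinite cyclic groups and a copy of $\Zb\times G^T_r$ for each child $r$ of $s$ in $T$. Its members are proper and malnormal.
\item A proper subgroup that meets $P\in\mc P_s^T$ non-trivially is contained in $P$.
\item Every proper subgroup is conjugate into a member of $\mc P^T_s$.
\end{enumerate}
\end{lem}
\begin{proof}
An equation that holds in a direct limit holds at all late stages. Hence $G^T_s$ is torsion-free, and the limits of the maps $\iota_r$ are injective. The rest of (1) follows in the same way from (H1); for properness, note that each $\mc P_s$ has at least two members, so no member contains both $a$ and $b$.

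Suppose $e\neq u\in P$ and $v\notin P$ in $G^T_s$. The same holds at all late stages, so the task $(s,u,v)$ is eventually carried out, and $\grp{u,v}=G^T_s$. This proves (2). The tasks $(s,w)$ ensure that every element is conjugate into a member of $\mc P_s^T$, so (3) follows from (2). Finally, a proper normal subgroup lies in a proper malnormal subgroup by (1) and (3), and it is therefore trivial.
\end{proof}

\begin{lem}\label{lem:MaxRed}
If $T\in WF$, then $G_T$ satisfies max. Otherwise, $G_T$ contains a free abelian group of infinite rank.
\end{lem}
\begin{proof}
Suppose $T\in WF$. We show by induction on $\rho_T(s)$ that $G^T_s$ satisfies max. Since max is preserved by extensions, the inductive hypothesis implies that each member of $\mc P^T_s$ satisfies max. The proper subgroups of $G^T_s$ are thus finitely generated by Lemma~\ref{lem:limit}(3), and $G^T_s$ itself has two generators.

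If $\beta$ is a branch of $T$, then $\Zb\times G^T_{\beta\restriction(n+1)}$ embeds in $G^T_{\beta\restriction n}$ for every $n$. Composing these embeddings, the factors $\Zb$ generate a copy of $\Zb^{<\Nb}$ in $G_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Combine Lemmas~\ref{lem:MaxBorel}, \ref{lem:limit}, and \ref{lem:MaxRed}.
\end{proof}

\section{The maximal condition on normal subgroups}\label{sec:MaxN}

A group has the \textbf{maximal condition on normal subgroups}, or satisfies max-n, if each ascending chain of normal subgroups is eventually constant. We first code a tree in a commutative ring and then realize the ideals of the ring as normal subgroups. The rings are of the kind introduced by M. Nagata \cite[Appendix]{N62}; see \cite{GR73,Gu73} for Noetherian rings of arbitrary ordinal dimension. The groups are modeled on Hall's examples of finitely generated solvable groups with large chief factors \cite{H59}.

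Let $A:=\Qb[x_s\mid s\in\wbaire]$ be the polynomial ring. For $T\in Tr$ and $s\in\wbaire$, let $\mathfrak p_s$ be the prime ideal generated by $\{x_r\mid r\in T,\ r\subseteq s\}$. Put
\[
\Sigma_T:=A\setminus\bigcup_{s\in\wbaire}\mathfrak p_s\qquad\text{and}\qquad R_T:=\Sigma_T^{-1}A.
\]
The non-zero rationals and the elements $1+x_s$ lie in $\Sigma_T$. Thus $R_T$ is generated as a ring by its units, and so it is their additive span.

\begin{lem}\label{lem:ring}
The ring $R_T$ is Noetherian if and only if $T\in WF$.
\end{lem}
\begin{proof}
The primes of $R_T$ correspond to the primes of $A$ that are disjoint from $\Sigma_T$. A branch $\beta$ of $T$ gives the strictly ascending chain $(\mathfrak p_{\beta\restriction n})_n$ of such primes.

Suppose $T\in WF$. By Cohen's theorem \cite{Co50}, a commutative ring is Noetherian if its primes are finitely generated. It thus suffices to show that each prime $\mathfrak p\subseteq\bigcup_s\mathfrak p_s$ of $A$ is finitely generated. Enumerate the variables, and let $A_n$ be the polynomial ring in the first $n$ of them. There are only finitely many distinct ideals $\mathfrak p_s\cap A_n$, so prime avoidance gives $r_n\in\wbaire$ with $\mathfrak p\cap A_n\subseteq\mathfrak p_{r_n}$.

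Along a subsequence, the sets $C_n:=\{r\in T\mid r\subseteq r_n\}$ converge in $2^{\wbaire}$ to a set $C$. This set is a chain in $T$, so it is finite. Each $f\in\mathfrak p$ lies in the ideal $(x_r\mid r\in C_n)$ for all large $n$, and membership in this ideal depends only on which of the variables of $f$ are indexed by elements of $C_n$. Hence $\mathfrak p\subseteq\mathfrak q:=(x_r\mid r\in C)$.

The local ring $A_{\mathfrak q}$ is a localization of a polynomial ring in $|C|$ variables over a field, so the primes of $A$ contained in $\mathfrak q$ satisfy the ascending chain condition. The ideals $(\mathfrak p\cap A_n)A$ form an ascending chain of such primes with union $\mathfrak p$. We conclude that $\mathfrak p=(\mathfrak p\cap A_n)A$ for some $n$, and this ideal is finitely generated.
\end{proof}

For a commutative ring $R$, let $\Aff(R)$ be the group of maps $z\mapsto\lambda z+c$ with $\lambda\in R^\times$ and $c\in R$. Let $F$ be the field of fractions of $A$, and fix a list $(f_n)_{n\in\Nb}$ of $\Aff(F)$ in which $f_0$ and $f_1$ are both the map $z\mapsto2z$. Put $h_n:=f_n$ if $f_n\in\Aff(R_T)$ and $h_n:=e$ otherwise. We define $G_T$ to be the Hall group of the generating sequence $(h_n)$ of $H:=\Aff(R_T)$.

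\begin{lem}\label{lem:MaxNBorel}
The map $T\mapsto G_T$ is Borel.
\end{lem}
\noindent The proof is given in Section~\ref{sec:Borel}.

\begin{lem}\label{lem:ideals}
The group $G_T$ is solvable of derived length at most three. It satisfies max-n if and only if $R_T$ is Noetherian.
\end{lem}
\begin{proof}
Each translation is its own commutator with $h_0$, so $[H,H]$ is the group of translations, which we identify with $R_T$. By Lemma~\ref{lem:Hall}, $D:=R_T^{<\Zb}$ is an abelian normal subgroup of $G_T$ with metabelian quotient. This gives the first assertion.

We claim the normal subgroups of $G_T$ inside $D$ are exactly the groups $\mathfrak a^{<\Zb}$ with $\mathfrak a$ an ideal of $R_T$. These are certainly normal. For the converse, let $\lambda_n$ be the linear coefficient of $h_n$, and view the $\sigma_i$ as endomorphisms of $D$ via conjugation. Then $\sigma_i$ multiplies the coordinate $k$ by $\lambda_n$ if $k+i=2^n$, and it fixes the remaining coordinates. Let $\varepsilon\colon D\to D$ be the projection onto the coordinate $0$. Since $\lambda_0=2$, \eqref{eq:sparse} gives
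\[
(\sigma_1-1)(\sigma_{2^n}-1)=(\lambda_n-1)\varepsilon\qquad\text{for }n\geq1.
\]
Suppose $N\leq D$ is normal in $G_T$. Taking $n=1$, we see $N$ is invariant under $\varepsilon$. It is then invariant under every $\lambda_n\varepsilon$, so $\mathfrak a:=\varepsilon(N)$ is an additive subgroup of $R_T$ stable under all units. As the units span $R_T$, it is an ideal. Invariance under $\varepsilon$ and under the shift $t$ now gives $N=\mathfrak a^{<\Zb}$, proving the claim.

The finitely generated metabelian group $G_T/D$ satisfies max-n by \cite[Theorem 3]{H54}. Hence $G_T$ satisfies max-n if and only if its normal subgroups inside $D$ satisfy the ascending chain condition. By the claim, this says that $R_T$ is Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Combine Lemmas~\ref{lem:ring}, \ref{lem:MaxNBorel}, and \ref{lem:ideals}.
\end{proof}

\section{Elementary amenable groups}\label{sec:EG}

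\subsection{Preliminaries}
A class of countable groups is \textbf{elementary} if it is closed under subgroups, quotients, extensions, and countable increasing unions. Thus $\ms E(\mc B)$ is the least elementary class containing $\mc B$, and $\EG$ is the least elementary class containing the finite groups and the countable abelian groups. For a countable group $Q$, let $\mc B_Q$ be the class of countable groups of which $Q$ is not a section. We begin with an obstruction to membership in $\ms E(\mc B_Q)$.

\begin{lem}\label{lem:obstruction}
Let $Q$ be a non-trivial countable group. Suppose $K_0,K_1,\dots$ are finitely generated groups such that $K_{n+1}\wr Q$ embeds in $[K_n,K_n]$ for every $n$. Then $K_0\notin\ms E(\mc B_Q)$.
\end{lem}
\begin{proof}
We regard the embeddings as inclusions, identifying $K_{n+1}$ with one coordinate of the base group, and we write $Q_n\leq K_n$ for the acting copy of $Q$. Let $\mc X$ be the class of groups isomorphic to some $K_n/N$, where $N\normal K_n$ contains no $K_m$ with $m\geq n$. Note that $K_0\in\mc X$.

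Every member of $\mc X$ contains a copy of $Q$. Indeed, suppose $N\normal K_n$ contains some $e\neq q\in Q_n$. For $g,h\in K_{n+1}$, the element $qg^{-1}q^{-1}$ centralizes $K_{n+1}$, so $[g,h]=[[g,q],h]\in N$. It follows that $K_{n+2}\leq[K_{n+1},K_{n+1}]\leq N$.

Let $\mc C$ be the class of countable groups with no section in $\mc X$. We have $\mc B_Q\subseteq\mc C$ and $K_0\notin\mc C$, so it remains to see that $\mc C$ is elementary. Closure under subgroups and quotients is clear. Closure under increasing unions holds because the members of $\mc X$ are finitely generated.

Suppose $L\normal G$, both $L$ and $G/L$ lie in $\mc C$, and $K_n/N\in\mc X$ is a section of $G$. There is then $N\leq N'\normal K_n$ such that $N'/N$ is a section of $L$ and $K_n/N'$ is a section of $G/L$. Since $G/L\in\mc C$, the group $N'$ contains some $K_m$. Now $K_m/(K_m\cap N)$ belongs to $\mc X$ and embeds in $N'/N$, contradicting $L\in\mc C$.
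\end{proof}

\subsection{Groups from trees}
Fix $Q=\{q_0,q_1,\dots\}\in\EG$. We define an operation $\Theta\colon\Gw_2^\Nb\to\Gw_2$ in the manner of the embedding theorem of B. H. Neumann and H. Neumann \cite{NN59}. Iterating such embeddings is how groups of large rank are produced in \cite{WW17}. The new point is that $\Theta$ is a contraction, so it can be iterated along any tree.

Let $\mathbf A=(A_i)_{i\in\Nb}$ be a sequence in $\Gw_2$, and write $a_i,b_i$ for the generators of $A_i$.
\begin{enumerate}[$\bullet$]
\item Put $H_1:=\bigoplus_iA_i$ and $H_2:=H_1\wr Q$. The group $H_2$ is generated by the elements $a_i$, $b_i$, and $q_i$.
\item For $h\in H_2$, define $\hat h\in H_2^\Zb$ by $\hat h(k):=h$ for $k\geq0$ and $\hat h(k):=e$ for $k<0$. Let $H_3$ be the subgroup of $H_2^\Zb\rtimes\grp{u}$ generated by $u$ and the $\hat h$, where $(ufu^{-1})(k)=f(k-1)$.
\item Let $\Theta(\mathbf A)$ be the Hall group of the generating sequence of $H_3$ given by
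\[
h_{4i}:=u,\quad h_{4i+1}:=\hat a_i,\quad h_{4i+2}:=\hat b_i,\quad h_{4i+3}:=\hat q_i.
\]
\end{enumerate}

\begin{lem}\label{lem:Theta}
For each $i$, the group $A_i\wr Q$ embeds in $[\Theta(\mathbf A),\Theta(\mathbf A)]$, and the images of $a_i$ and $b_i$ are given by words in $\sigma,t$ that do not depend on $\mathbf A$. If every $A_i$ is elementary amenable, then so is $\Theta(\mathbf A)$.
\end{lem}
\begin{proof}
We have $[\hat h,u]=\delta(h)$, so $\delta$ embeds $H_2$ in $[H_3,H_3]$. By the commutator formula of Lemma~\ref{lem:Hall}, a second application of $\delta$ embeds $[H_3,H_3]$ in the derived subgroup of $\Theta(\mathbf A)$. The images of $a_i$ and $b_i$ are $[\sigma_{2^{4i+1}},\sigma_1]$ and $[\sigma_{2^{4i+2}},\sigma_1]$.

If the $A_i$ lie in $\EG$, then so does $H_2$. The elements of $H_3\cap H_2^\Zb$ are trivial near $-\infty$ and constant near $+\infty$. Taking the value near $+\infty$ is a homomorphism to $H_2$ with kernel inside $H_2^{<\Zb}$. Hence $H_3\in\EG$, and Lemma~\ref{lem:Hall} gives $\Theta(\mathbf A)\in\EG$.
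\end{proof}

Call a condition on $\mathbf A$ \textbf{$n$-local} if it is always false or is equivalent to a finite, possibly empty, conjunction of conditions ``$v=e$ in $A_i$'' in which the words $v$ have length at most $n$.

\begin{lem}\label{lem:local}
If $w\in\Fb_2$ is a reduced word of length $\ell\geq1$, then ``$w=e$ in $\Theta(\mathbf A)$'' is $(\ell-1)$-local. In particular, $\Theta$ is continuous.
\end{lem}
\begin{proof}
We first observe that in each of $H_1$, $H_2$, and $H_3$, the triviality of a word of length at most $n$ in the listed generators is $n$-local. For $H_1$, this is clear. A word is trivial in $H_2$ if and only if its image in $Q$ is trivial and each coordinate of the resulting element of the base group is trivial. The first condition does not involve $\mathbf A$. Each coordinate is the product of a subsequence of the letters, chosen independently of $\mathbf A$, and there are only finitely many subsequences. The same argument, with $\grp{u}$ in place of $Q$, leads from $H_2$ to $H_3$.

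Now suppose $w$ has $n$ letters $\sigma^{\pm1}$. If $n=\ell$, then $w$ is a non-zero power of $\sigma$, and it is never trivial because $\sigma(1)=u$. If the exponent sum of $t$ is non-zero, then $w$ is again never trivial. We may thus assume $n<\ell$ and $w=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_n}^{\pm1}$. Let $m_i$ be the exponent sum of $\sigma_i$ in this product. By \eqref{eq:sparse}, there is a finite $E\subseteq\Zb$, depending only on $w$, such that for $k\notin E$ at most one $i\in\{i_1,\dots,i_n\}$ makes $k+i$ a power of $2$. For such a $k$, we have $w(k)=h_j^{m_i}$ if $k+i=2^j$, and $w(k)=e$ if there is no such $i$.

If some $m_i$ is non-zero, then taking $j$ to be a large multiple of $4$ shows that $w$ is never trivial. Otherwise, $w=e$ if and only if $w(k)=e$ for all $k\in E$. Each $w(k)$ is a fixed word of length at most $n$ in the generators of $H_3$, so this condition is $n$-local.
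\end{proof}

\begin{lem}\label{lem:fixed}
There are continuous maps $T\mapsto G^T_s$ from $Tr$ to $\Gw_2$, one for each $s\in\wbaire$, such that
\[
G^T_s=\begin{cases}\Theta\big((G^T_{s\conc i})_{i\in\Nb}\big),&\text{if }s\in T\\ \{e\},&\text{else.}\end{cases}
\]
\end{lem}
\begin{proof}
Put $G^{T,0}_s:=\{e\}$. Let $G^{T,n+1}_s$ be $\Theta((G^{T,n}_{s\conc i})_i)$ if $s\in T$ and $\{e\}$ otherwise. Since $\Theta$ is continuous, each $G_s^{T,n}$ is a continuous function of $T$. By Lemma~\ref{lem:local} and induction on $n$, the groups $G^{T,n}_s$ and $G^{T,n+1}_s$ satisfy the same relations of length at most $n$, for all $s$ and $T$. The groups $G^{T,n}_s$ therefore converge as $n\to\infty$, uniformly in $T$. The limits are continuous in $T$, and they satisfy the displayed equation by the continuity of $\Theta$.
\end{proof}

\subsection{$\EG$ is complete}

\begin{proof}[Proof of Theorem~\ref{thm:EG}]
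Choose $Q\in\EG$ with $\mc B\subseteq\mc B_Q$. Replacing $Q$ by $Q\times\Zb\times\operatorname{Sym}(3)$, we may assume $\mc B_Q$ also contains the finite groups and the countable abelian groups. Thus $\ms E(\mc B\cup\EG)\subseteq\ms E(\mc B_Q)$. Take the groups $G^T_s$ from Lemma~\ref{lem:fixed} for this $Q$.

If $T\in WF$, then Lemma~\ref{lem:Theta} and induction on $\rho_T(s)$ show that every $G^T_s$ lies in $\EG$. If $\beta$ is a branch of $T$, then by Lemma~\ref{lem:Theta} the groups $K_n:=G^T_{\beta\restriction n}$ satisfy the hypothesis of Lemma~\ref{lem:obstruction}, so $G^T_\emptyset\notin\ms E(\mc B_Q)$.

It remains to make every value amenable. The set $U:=\{T\mid G_\emptyset^T\text{ is amenable}\}$ is Borel and contains $WF$. As $WF$ is not Borel, $U$ contains an ill-founded tree $T_0$. We set $G_T:=G^T_\emptyset$ for $T\in U$ and $G_T:=G^{T_0}_\emptyset$ for $T\notin U$.
\end{proof}

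\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:Hume}]
Under the map of Theorem~\ref{thm:EG}, every set $X$ with $\EG\cap\Gw_2\subseteq X\subseteq\ms E(\mc B\cup\EG)$ has preimage $WF$. Such an $X$ is not analytic, which is the corollary. Taking $\mc B=\emptyset$, we see that $\EG$ and $\EG\cap\Gw_2$ are $\Pi^1_1$-complete. The maps into $\Gw_2$ from Sections~\ref{sec:Cent}, \ref{sec:Max}, and \ref{sec:MaxN} give the other cases of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Further observations}
We now verify the examples of small classes given in the introduction.

\begin{prop}
A countable union of small classes is small. The following classes of countable groups are small:
\begin{enumerate}[(1)]
\item the groups whose finitely generated subgroups have subexponential growth;
\item the torsion groups;
\item the groups that satisfy a non-trivial law;
\item any countable family of groups without non-abelian free subgroups.
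\end{enumerate}
\end{prop}
\begin{proof}
For a countable union, take the direct sum of the omitted sections. The classes (1), (2), and (3) omit $\Zb\wr\Zb$, $\Zb$, and $\bigoplus_n\operatorname{Sym}(n)$, respectively.

For (4), it is enough to treat a single group $\Gamma$. Define $\Theta$ using any $Q\in\EG$, and let $y_i,z_i\in\Fb_2$ be the words from Lemma~\ref{lem:Theta} that represent $a_i,b_i$. List the homomorphisms $\Fb_2\to\Gamma$ as $(\phi_i)_{i\in\Nb}$. Since $\phi_i(y_i)$ and $\phi_i(z_i)$ do not freely generate a free group, there is $e\neq w_i\in\Fb_2$ with $\phi_i(w_i(y_i,z_i))=e$. Using the residual finiteness of $\Fb_2$, choose a finite $A_i\in\Gw_2$ in which $w_i\neq e$. Then $\Theta(\mathbf A)\in\EG$, and $w_i(y_i,z_i)\neq e$ in $\Theta(\mathbf A)$ for every $i$. If $\Theta(\mathbf A)$ were a section of $\Gamma$, then by lifting its generators we could factor its marking through some $\phi_i$, a contradiction.
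\end{proof}

Some hypothesis on the base is needed in Corollary~\ref{cor:Hume}.

\begin{prop}\label{prop:BorelClass}
There is a Borel elementary class that contains $\EG$ and is properly contained in the class of amenable groups. The containment remains proper on finitely generated groups.
\end{prop}
\begin{proof}
By \cite{JM13}, there is an infinite simple amenable group $S$ with a finite generating tuple $\bar s$. Let $\mc C$ be the class of amenable members of $\mc B_S$. It is closed under subgroups and quotients, under extensions since $S$ is simple, and under increasing unions since $S$ is finitely generated. It contains the finite groups and the countable abelian groups, but not $S$. Finally, $S$ is a section of $G$ if and only if there is a tuple in $G$ all of whose relations hold for $\bar s$. This condition quantifies only over words, so $\mc C$ is Borel.
\end{proof}

\section{Borel functions}\label{sec:Borel}

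We supply the three postponed proofs. In each, we fix $w\in\Fb_2$ and consider $O_w:=\{T\mid w=e\text{ in }G_T\}$.

\begin{proof}[Proof of Lemma~\ref{lem:CentBorel}]
The image of $w(g,t)$ in $W$ does not depend on $T$. Each coordinate of its component in $M$ is a fixed finite sum of terms $\pm\chi_j(b)$, and each $\chi_j(b)$ is a locally constant function of $T$. Hence $O_w$ is an intersection of clopen sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MaxBorel}]
The extensions were chosen in advance, independently of $T$. The system reached after $n$ tasks thus depends only on which of the finitely many non-empty sequences named in those tasks belong to $T$. We have $T\in O_w$ if and only if $w$ is trivial in the group at the root at some stage, so $O_w$ is open.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MaxNBorel}]
Whether $q\in A$ lies in $\Sigma_T$ depends only on which of the variables of $q$ are indexed by nodes of $T$. Since $\Sigma_T$ is closed under taking divisors, a fraction $p/q\in F$ in lowest terms lies in $R_T$ exactly when $q\in\Sigma_T$. A map $z\mapsto\lambda z+c$ lies in $\Aff(R_T)$ exactly when $\lambda,\lambda^{-1},c\in R_T$. Each $h_n$ is therefore a locally constant function of $T$. The exponent sum of $t$ in $w$ is fixed, and each coordinate of $w(\sigma,t)$ is a fixed word in the $h_n$. Hence $O_w$ is an intersection of clopen sets.
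\end{proof}

\section{Further remarks}\label{sec:Remarks}

Our constructions also bear on \cite[Question 8.1]{WW17}, which asks for the values taken on infinite groups by three ordinal invariants. For $G\in\mc M_{\max}$ and $H\leq G$, put
\[
r_G(H):=\sup\{r_G(H')+1\mid H<H'\leq G\}\quad\text{and}\quad r(G):=r_G(\{e\}).
\]
The \textbf{subgroup rank} of \cite{WW17} is $r(G)+1$. The \textbf{length} of $G\in\mc M_n$ is obtained in the same way from the normal subgroups.

\begin{prop}
The subgroup ranks of infinite groups in $\mc M_{\max}$ are the countable successor ordinals $\geq3$. The lengths of infinite groups in $\mc M_n$ are the countable successor ordinals $\geq2$, and each infinite value is attained by a two-generated solvable group of derived length at most three.
\end{prop}
\begin{proof}
Groups of subgroup rank at most $2$ or of length $1$ are finite, so only existence needs proof.

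Let $C$ be cyclic and $A\in\mc M_{\max}$. When a subgroup of $C\times A$ is enlarged, either its intersection with $C$ or its image in $A$ grows. Hence $r(C\times A)$ is at most the natural sum of $r(A)$ and $r(C)$. Considering the subgroups of $C$ gives $r(C\times A)\geq r(A)+r(C)$. Thus $r(\Zb/2\Zb\times A)=r(A)+1$, and $r(\Zb\times A)=r(A)+\omega$ whenever $r(A)$ is a limit ordinal.

Let $G=G^T_s$ be a group from Section~\ref{sec:Max}, with $T\in WF$. By Lemma~\ref{lem:limit}, $r_G(H)=1+r_P(H)$ for $\{e\}\neq H\leq P\in\mc P^T_s$, and so $r(G)=\sup_P(1+r(P))=\sup_Pr(P)$. Induction now gives $r(G^T_s)=\omega\cdot(1+\rho_T(s))$. Every countable limit ordinal is of this form, and a Tarski monster of prime exponent \cite{Ol82} has $r=2$. Direct products with copies of $\Zb/2\Zb$ supply the remaining values.

The lengths of the groups $G_T$, $T\in WF$, from Section~\ref{sec:MaxN} are unbounded below $\omega_1$. Otherwise, since length is a $\Pi^1_1$-rank \cite{WW17}, $WF$ would be the preimage of a Borel set. The rank function of a well-founded order omits no value below one it attains, so every countable successor ordinal is the length of a quotient of some $G_T$. A group of infinite length is infinite. Lastly, a direct product of $n$ infinite simple groups has length $n+1$.
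\end{proof}

We have not treated the third invariant, the centralizer rank. We also do not know how far the class of groups in Theorem~\ref{thm:EG} can be narrowed. The groups built there contain wreath products of non-abelian groups by infinite groups, which are never residually finite.

\begin{quest}
Is the set of residually finite elementary amenable groups $\Pi^1_1$-complete in $\Gw_2$?
\end{quest}

\end{document}
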